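\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\bf Conditionally integrable evolution systems in (1+1) dimensions below the critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sergyeyev described the analytic (1+1)-dimensional evolution equations of order $n$ with $N$-shock type solutions for $N\le n+1$. We settle the remaining case $N\ge n+2$. Every such equation, assumed only to be smooth, is linearized by the Cole--Hopf substitution, and we list all of them. In the same range, one family of $N$-soliton profiles with fixed wave numbers characterizes the KdV hierarchy.

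Both results come from two theorems on the systems that admit a given generalized conditional symmetry whose order exceeds theirs by at least two. The first shows that at each time their right-hand sides lie in a finite-dimensional affine space, and gives the sharp bound for its dimension. This extends Lie's bound for contact symmetries of ODEs to symmetries of higher order. The second shows that the reduced vector field continues analytically over the whole manifold of parameters.
\end{abstract}

\section{Introduction}

An evolution equation need not be integrable to have multi-shock or multi-soliton solutions. Fokas and Liu \cite{FL} explained this through generalized conditional symmetries (GCS), which were also introduced by Zhdanov \cite{Zh}. A GCS of order $N$ is an ODE in $x$ whose $N$-parameter family of solutions is preserved by the evolution. Finding all GCS of a given equation is essentially as hard as solving it \cite{KP}. The inverse problem asks for all equations of order $n$ with a given GCS, and it is more tractable.

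For linear constraints the inverse problem was solved, without a bound on $n$, by Kamran, Milson and Olver \cite{KMO}. Sergyeyev \cite{S02} treated nonlinear constraints. In \cite{S04} he obtained explicit formulas for $n\ge N-1$ and applied them to $N$-shock type solutions. These formulas contain arbitrary functions of $N$ or more variables, and any dynamics of the $N$ parameters can occur.

We call $N-1$ the critical order. Below it, \cite{S04} leaves the arbitrary functions subject to an overdetermined system, which is not solved there. Yet this is the range one meets when an equation of fixed order is required to carry many interacting waves. The general results known to us in this range concern two cases. For linear constraints, Svirshchevskii showed that a nonlinear equation requires $N\le 2n+1$ \cite{Sv,GS}, and G\'omez-Ullate, Kamran and Milson \cite{GKM} found the polynomial operators that preserve the solutions of $\p^Nu/\p x^N=0$. For $n\le1$ one has Lie's theorem: the contact symmetries of an ODE of order $N$ span a space of dimension at most $10$ if $N=3$, and at most $N+4$ if $N\ge4$; see \cite{Ol,KT}.

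Here we treat nonlinear constraints and all subcritical orders. Section~3 contains the sharp dimension bound and the continuation theorem, both for systems. In Section~4 we use them to complete the $N$-shock classification of \cite{S04} and to solve the corresponding problem for $N$-solitons. The idea that a functional equation has a finite-dimensional space of solutions, all of which continue analytically, is borrowed from the theory of abelian relations of webs \cite{Pi,PP}.

\section{Preliminaries}

Let $\bu=(u^1,\dots,u^s)$ and $\bu_j=\p^j\bu/\p x^j$, and let $D$ be the total $x$-derivative. Functions are real and smooth unless stated otherwise. We consider a system
\begin{equation}\label{ev}
\bu_t=\F(x,t,\bu,\dots,\bu_n)
\end{equation}
and a constraint $\Q=0$ of the form used in \cite{S04},
\begin{equation}\label{Q}
Q^\alpha=u^\alpha_{n_\alpha}-g^\alpha(x,t,\tilde u),\qquad \alpha=1,\dots,s .
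\end{equation}
Here $\tilde u$ denotes the $N=\sum_\alpha n_\alpha$ variables $u^\beta_j$ with $0\le j<n_\beta$. Put $\Q_*=\sum_j(\p\Q/\p\bu_j)D^j$. The field $\Q\,\p/\p\bu$ is a GCS of (\ref{ev}) if
\begin{equation}\label{comp}
\p\Q/\p t+\Q_*(\F)=0\quad\text{on the solutions of }\Q=0 .
\end{equation}
In this case we also call (\ref{ev}) \emph{compatible} with $\Q=0$. Theorem~2 of \cite{S04} describes the analytic compatible systems with $n\ge\max_\alpha n_\alpha-1$. From now on we assume
\begin{equation}\label{sub}
n\ge0,\qquad r_\alpha:=n_\alpha-n-1\ge1\quad\text{for all }\alpha .
\end{equation}
If all $n_\alpha$ are equal, and in particular if $s=1$, this is exactly the complementary range.

Fix $t$, and let $O$ be a connected open set in the space of the variables $(x,\tilde u)$. A vector function $\G$ on $O$ is a \emph{symmetry} of $\Q=0$ if $\Q_*(\G)=0$ on solutions. We write $\Sym_n(O)$ for the space of symmetries of order at most $n$, that is, those with $\p\G/\p u^\beta_j=0$ for $n<j<n_\beta$.

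Near a point of $O$ let $\bu=\bP(x,c)$ be the general solution of $\Q=0$, where $x$ runs over an interval $I$ and $c$ over a ball $B\subset\R^N$. Write $P^\beta_j=\p^jP^\beta/\p x^j$. The Jacobian
\[
\Delta(x,c)=\det\bigl(\p P^\beta_j/\p c_i\bigr)_{j<n_\beta,\ i\le N}
\]
does not vanish, so $(x,c)$ are local coordinates on $O$. The functions $\p\bP/\p c_i$ form a fundamental system for the linearized equations. Hence the symmetries are, locally, the functions
\[
\G=\zeta(\bP),\qquad \zeta=\sum_{i=1}^N\zeta_i(c)\,\p/\p c_i ,
\]
with $\zeta$ an arbitrary vector field on $B$. If $\Q$ does not involve $t$, then (\ref{comp}) says that $\F$ is a symmetry for each $t$. The ansatz $\bu=\bP(x,c(t))$ then reduces (\ref{ev}) to $dc_i/dt=\zeta_i(t,c)$; cf.\ \cite{S02}.

For fixed $x\in I$ the variables $\tilde u$ are coordinates on $B$. So each $\p/\p u^\beta_j$ with $n<j<n_\beta$ is a vector field $V=\sum_kV_k(x,c)\,\p/\p c_k$ on $B$. The symmetry $\zeta(\bP)$ has order at most $n$ if and only if
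\begin{equation}\label{det}
\sum_{i,k}V_k\left(\frac{\p P^\alpha}{\p c_i}\frac{\p\zeta_i}{\p c_k}
+\frac{\p^2P^\alpha}{\p c_i\p c_k}\,\zeta_i\right)=0
\end{equation}
for all $x\in I$, all $\alpha$ and all such $V$. With differentials taken in $c$ only, this is equivalent to
\begin{equation}\label{wedge}
d\bigl(\zeta(P^\alpha)\bigr)\wedge\bigwedge_{\beta=1}^s\bigwedge_{j=0}^n dP^\beta_j=0,\qquad\alpha=1,\dots,s .
\end{equation}

\section{The inverse problem below the critical order: which systems remain?}

Write $(a)_+=\max(a,0)$ and set
\begin{equation}\label{dm}
d_m=\sum_{\alpha=1}^s\ \sum_{\ell_1+\dots+\ell_s=m}
\Bigl(n_\alpha-\sum_\beta\ell_\beta r_\beta\Bigr)_+\prod_{\beta=1}^s\binom{n+\ell_\beta}{n},
\qquad d=\sum_{m\ge0}d_m ,
\end{equation}
where the $\ell_\beta$ are nonnegative integers. By (\ref{sub}), $d_m=0$ for $m\ge\kappa:=\max_\alpha n_\alpha$.

\begin{thm}\label{T1}
For every smooth $\Q$ of the form (\ref{Q}) and every $n$ satisfying (\ref{sub}),
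\[
\dim\Sym_n(O)\le d ,
\]
with equality when all $g^\alpha$ vanish. An element of $\Sym_n(O)$ is determined by its germ at any point.

At each $t$, any two compatible right-hand sides of order at most $n$ differ by an element of $\Sym_n(O)$. If $\Q$ does not involve $t$ and $\G_1,\dots,\G_q$ is a basis of $\Sym_n(O)$, the compatible systems of order at most $n$ on $O$ are exactly
\[
\bu_t=a_1(t)\G_1+\dots+a_q(t)\G_q ,
\]
where the $a_j$ are arbitrary smooth functions.
\end{thm}

The proof uses two lemmas. Let $W$ be the solution space of a linear system
\begin{equation}\label{lin}
v^\alpha_{n_\alpha}=\sum_\beta\sum_{j<n_\beta}a^\alpha_{\beta j}(x)\,v^\beta_j
\end{equation}
with continuous real or complex coefficients on an interval $I$. Let $\g_m(W)$ be the space of homogeneous polynomial maps $\eta\colon W\to W$ of degree $m$ such that, for every $x\in I$, the value $\eta(\bv)(x)$ depends only on the $n$-jet of $\bv$ at $x$.

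\begin{lem}\label{L1}
We have $\dim\g_m(W)\le d_m$, with equality if all $a^\alpha_{\beta j}$ vanish.
\end{lem}

\noindent{\em Proof.}
First let all $a^\alpha_{\beta j}$ vanish. Then $W=\bigoplus W_\beta$, where $W_\beta$ consists of the polynomials of degree less than $n_\beta$. The defining condition is preserved by scaling each $v^\beta$ and by projecting onto each $W_\alpha$. It therefore suffices to count the maps $\eta\colon W\to W_\alpha$ that have degree $\ell_\beta$ in $v^\beta$ for each $\beta$.

Choose $\mu=(n_\alpha-\sum\ell_\beta r_\beta)_+$ distinct points $x_i\in I$. Each function $\bv\mapsto\eta(\bv)(x_i)$ is a polynomial in the $n$-jet at $x_i$, and lies in a space of dimension $\prod_\beta\binom{n+\ell_\beta}{n}$. The upper bound follows once we show that $\eta=0$ when these $\mu$ functions vanish.

Consider the polarization $\eta(w_1,\dots,w_m)$, with $\ell_\beta$ of its arguments in $W_\beta$. Its value at $x$ is multilinear in the $n$-jets of the $w_i$ at $x$. Expanding the $w_i$ in Taylor series at $x$ shows that the coefficients of this form are polynomials in $x$. For an argument in $W_\beta$ take $w_i=(x-y_i)^{n_\beta-1}$, where the $y_i$ range over disjoint subintervals of $I$ that avoid $x_1,\dots,x_\mu$. The $n$-jet of $w_i$ vanishes at $y_i$ to order at least $r_\beta$. So the polynomial $\eta(w_1,\dots,w_m)$ has at least $\mu+\sum\ell_\beta r_\beta\ge n_\alpha$ zeros, counted with multiplicity, and must be zero. As $y_i$ varies, $w_i$ spans $W_\beta$. Hence $\eta=0$.

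For the lower bound we use operators of maximal deficiency, as in \cite{GKM}. Put
\[
T^\beta_y=(x-y)^{n_\beta}D^n\circ(x-y)^{n-n_\beta}=\sum_{i=0}^n\gamma_i(x-y)^iD^i .
\]
The constants $\gamma_i$ are nonzero because $n-n_\beta<0$. This operator sends $(x-y)^j$ to a multiple of itself, and to zero if $r_\beta<j<n_\beta$. So it maps $W_\beta$ to polynomials of degree at most $r_\beta$. Fix $n+1$ distinct values of $y$. By the Vandermonde determinant, the corresponding forms $T^\beta_yv^\beta$ are coordinates on the $n$-jets of $v^\beta$ at every $x$. The monomials of multidegree $(\ell_\beta)$ in these forms, multiplied by $x^j$ with $0\le j<\mu$, give the required number of independent maps into $W_\alpha$.

Now consider a general system (\ref{lin}), with $0$ an interior point of $I$. For small $\varepsilon>0$ the functions $\varepsilon^{-n_\alpha}v^\alpha(\varepsilon x)$ form the solution space $W^\varepsilon$ of a system on $[-1,1]$ with coefficients $\varepsilon^{n_\beta-j}a^\alpha_{\beta j}(\varepsilon x)$. These tend uniformly to zero, and $\g_m(W)$ embeds in $\g_m(W^\varepsilon)$. Identify all $W^\varepsilon$ by their Cauchy data at $0$. The space $\g_m(W^\varepsilon)$ is then cut out by linear equations that depend continuously on $\varepsilon\ge0$. Finitely many of them cut out $\g_m(W^0)$, and their rank cannot drop for small $\varepsilon$. Thus $\dim\g_m(W^\varepsilon)\le\dim\g_m(W^0)=d_m$.
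$\square$

\medskip
The next lemma says that (\ref{det}) is of finite type. The passage from Lemma~\ref{L1} to Theorem~\ref{T1} is the usual one for such systems; cf.\ \cite[Appendix~A]{Kr}. Let $Z$ be the column of all partial derivatives of $\zeta_1,\dots,\zeta_N$ of orders $0,\dots,\kappa-1$.

\begin{lem}\label{L2}
Each $c_0\in B$ is the centre of a ball $B'$ with matrix functions $A_1,\dots,A_N$ on it such that every solution of (\ref{det}) on an open subset of $B'$ satisfies
\begin{equation}\label{pf}
\p Z/\p c_i=A_i(c)Z,\qquad i=1,\dots,N .
\end{equation}
If $\bP$ is real analytic, so are the $A_i$. The same statement holds with holomorphic $A_i$ for a holomorphic $\bP$ with $\Delta\ne0$ on the product of a disc and a complex ball.
\end{lem}

\noindent{\em Proof.}
Take $c_0=0$. Identify a vector $a$ with the solution $\sum a_i\,\p\bP/\p c_i(\cdot,0)$ of the linearized system, which has the form (\ref{lin}). Let $W$ be its solution space; in the holomorphic case restrict $x$ to a horizontal segment. The vectors $V(x,0)$ span the solutions whose $n$-jet at $x$ is zero. Hence a homogeneous polynomial field $\eta$ of degree $m$ belongs to $\g_m(W)$ exactly when
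\begin{equation}\label{symb}
\sum_{i,k}V_k(x,0)\,\frac{\p P^\alpha}{\p c_i}(x,0)\,\frac{\p\eta_i}{\p c_k}=0
\quad\text{for all }x,\alpha,V .
\end{equation}
Apply all derivatives of order $\kappa-1$ in $c$ to (\ref{det}). This gives linear equations for the derivatives of $\zeta$ of order $\kappa$, with right-hand sides linear in $Z$. At $c=0$ the common kernel of their left-hand sides is $\g_\kappa(W)$, which is zero by Lemma~\ref{L1}. So finitely many of these equations form a square system that is invertible at $0$, and hence on a ball $B'$. Solving it gives (\ref{pf}).
$\square$

\medskip
\noindent{\em Proof of Theorem~\ref{T1}.}
Let $\G\in\Sym_n(O)$, and write $\G=\zeta(\bP)$ near $(x_0,c_0)$. Since $\Delta\neq0$, the function $\G$ vanishes to infinite order at $(x_0,c_0)$ if and only if $\zeta$ does so at $c_0$. In that case (\ref{pf}), restricted to rays from $c_0$, gives $\zeta=0$ on $B'$. The set where $\G$ vanishes to infinite order is therefore open as well as closed in $O$. Thus $\G$ is determined by the Taylor series of $\zeta$ at $c_0$.

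If this series starts with a term $\eta$ of degree $m$, the lowest terms of (\ref{det}) give (\ref{symb}), so $\eta\in\g_m(W)$. Filtering $\Sym_n(O)$ by the order of vanishing at $c_0$, we obtain
\[
\dim\Sym_n(O)\le\sum_m\dim\g_m(W)\le d .
\]
When all $g^\alpha$ vanish, the $d$ operators constructed in Lemma~\ref{L1} are independent symmetries.

The statements about $\F$ follow because (\ref{comp}) is linear in $\F$, and homogeneous if $\Q$ does not involve $t$. The $a_j(t)$ are smooth because they are linear combinations of finitely many values of $\F$.
$\square$

\medskip
To find $\Sym_n(O)$ explicitly we use the global form of the general solution. Let $S$ be a connected complex manifold of dimension $N$, let $U\subset\C\times S$ be open, and let $\bP\colon U\to\C^s$ be holomorphic. Call $\bP$ a \emph{regular family} if, for every $c\in S$, the slice $\{x:(x,c)\in U\}$ is connected and contains a point where $\Delta(x,c)\neq0$. Call a holomorphic vector field on an open set $B\subset S$ \emph{admissible} if (\ref{wedge}) holds on $U_B=U\cap(\C\times B)$.

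\begin{thm}\label{T2}
Assume (\ref{sub}), and let $\Q$ be independent of $t$. Suppose that the local general solution of $\Q=0$ is the restriction of a regular family over $S$ to real $x$ and real values of some holomorphic local coordinates on $S$. Then the field $\zeta$ of every smooth symmetry of order at most $n$ is analytic, and it continues along every path in $S$ as an admissible field.

If $S$ is simply connected, $\zeta$ is the restriction of an admissible holomorphic vector field defined on all of $S$.
\end{thm}

\noindent{\em Proof.}
The coefficients of (\ref{pf}) are real analytic. Integrating along rays shows that $Z$, and hence $\zeta$, is real analytic. The complexification of $\zeta$ satisfies (\ref{wedge}) near the original point. For connected $B$ the set $U_B$ is connected, because its projection to $B$ is open and surjective and has connected fibres. So a holomorphic field on $B$ is admissible as soon as (\ref{wedge}) holds on a nonempty open subset of $U_B$. In particular, $\zeta$ defines an admissible germ.

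Let $c_1\in S$. By regularity, the holomorphic version of Lemma~\ref{L2} gives a coordinate ball $B'$ centred at $c_1$. Take an admissible germ at any point $b\in B'$. Integrate the linear system (\ref{pf}) along the segments issuing from $b$, with initial value $Z(b)$. The result is holomorphic on $B'$ and equals $Z$ near $b$. Its components of order zero extend the germ to $B'$, and the extension is admissible by the previous paragraph.

Any path is covered by finitely many such balls, so $\zeta$ continues along it. The last assertion is the monodromy theorem.
$\square$

\medskip
If $S$ is compact and simply connected, its holomorphic vector fields form a finite-dimensional Lie algebra, which is often known. It then remains only to select the admissible ones.

\section{Examples}

In this section $s=1$. The constraint has order $N$, and (\ref{sub}) means $N\ge n+2$.

\medskip
\noindent{\it Example 1.}
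For a scalar ODE the sharp bound of Theorem~\ref{T1} is
\[
d=\sum_{\ell\ge0}\binom{n+\ell}{n}\bigl(N-\ell(N-n-1)\bigr)_+ .
\]
For $n=1$ this gives Lie's numbers $10$ and $N+4$. For $n=2$ it gives $35$ if $N=4$, $20$ if $N=5$, and $N+9$ if $N\ge6$. In general $d=\binom{2n+3}{n+1}$ for $N=n+2$, and $d=N+(n+1)^2$ for $N\ge2n+2$. In the latter range only $\ell=0,1$ contribute, in agreement with Svirshchevskii's bound for linear constraints.

\medskip
\noindent{\it Example 2 ($N$-shocks).}
Let $\Lambda=\sum_{j=0}^{N+1}\lambda_j(x)D^j$ have real analytic coefficients and $\lambda_{N+1}=1$. For $u=-v_x/v$ we have
\[
v_j/v=Y_j:=(D-u)^j(1),
\]
where $Y_0=1$, and $Y_j+u_{j-1}$ involves only $u,\dots,u_{j-2}$ for $j\ge1$. The functions $-v_x/v$ with $\Lambda v=0$ are thus the solutions of
\begin{equation}\label{QL}
Q:=-\sum_{j=0}^{N+1}\lambda_jY_j=0,
\end{equation}
which has the form (\ref{Q}).

The $N$-shock type solutions of \cite{FL,S04} correspond to $\Lambda=\prod_{k\in K}(D-k)$, where $K$ is a set of $N+1$ real numbers. In that case put, for $\delta\in\R$,
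\[
\omega_\delta(z)=\prod_{k\in K,\ k+\delta\notin K}(z-k),\qquad e_\delta=\deg\omega_\delta .
\]
Then $e_0=0$. For $\delta\ne0$, the number $e_\delta\ge1$ counts the maximal arithmetic progressions of step $\delta$ into which $K$ splits.

\begin{thm}\label{T3}
Let $N\ge n+2$, and let $F$ be smooth of order at most $n$.

{\rm(a)} The equation $u_t=F$ is compatible with (\ref{QL}) if and only if it is locally the image, under $u=-v_x/v$, of a linear equation $v_t=Lv$, where $L$ is a differential operator in $x$ of order at most $n$ that preserves $\ker\Lambda$ for every $t$.

{\rm(b)} For $\Lambda=\prod_{k\in K}(D-k)$ the compatible equations are exactly
\begin{equation}\label{shock}
u_t=-D\Biggl(\ \sum_{\delta:\ e_\delta\le n}\ \sum_{j=0}^{n-e_\delta}
a_{\delta j}(t)\,e^{\delta x}\,(D-u)^j\,\omega_\delta(D-u)(1)\Biggr),
\end{equation}
with arbitrary smooth $a_{\delta j}$. The space $\Sym_n$ has dimension $\sum_\delta(n+1-e_\delta)_+-1$.

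{\rm(c)} In the setting of {\rm(b)}, suppose that $F$ does not involve $x$, or that no nonzero number occurs more than $N-n$ times as a difference of two elements of $K$. Then the equation is a combination of flows of the Burgers hierarchy,
\[
u_t=\sum_{j=1}^n a_j(t)\,D(D-u)^{j-1}(u).
\]
\end{thm}

\noindent{\em Proof.}
(a) If $L$ preserves $\ker\Lambda$, then $F=-D(Lv/v)$ is a symmetry of (\ref{QL}) for each $t$, and its order is at most that of $L$.

For the converse, let $W$ be the space of complex solutions of $\Lambda v=0$ on a small disc centred at a real point. Put
\[
S=\mathbb P(W)\cong\mathbb{CP}^N,\qquad U=\{(x,[v]):v(x)\ne0\},\qquad P=-v_x/v .
\]
Each slice of $U$ is a disc with a discrete set removed. At every point of $U$ the quantities $Y_1,\dots,Y_N$ are affine coordinates on $S$. They are related to $u,\dots,u_{N-1}$ by a triangular change of variables, so $\Delta\neq0$ and the family is regular.

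By Theorem~\ref{T2}, the field of any $G\in\Sym_n$ is a holomorphic vector field on $\mathbb P(W)$. Every such field is induced by a linear map $A\colon W\to W$. Hence $G=-D(Av/v)$. As $G$ is real, we may replace $A$ by its real part. The Cauchy data at any $x$ are coordinates on $W$, so $Av=Lv$ for a unique operator $L=\sum_{j=0}^Nb_j(x)D^j$ with analytic coefficients. Let $m$ be its order.

If $1\le m\le N-1$, then $G=-D(\sum b_jY_j)$ equals $b_mu_m$ plus terms of lower order, and so $m\le n$. If $m=N$, eliminate $v_{N+1}$ from $v^2G=v_1Lv-vD(Lv)$ by means of $\Lambda v=0$. Since $N\ge2$, the coefficient of $v_N$ is $b_Nv_1+b(x)v$ for some function $b$. Thus $\p G/\p u_{N-1}=b_Nu-b\not\equiv0$, which contradicts $n\le N-2$. Therefore $m\le n$. Applying this to a basis of $\Sym_n$ and using Theorem~\ref{T1} proves (a).

(b) Write $Ae^{kx}=\sum_{k'\in K}A_{k'k}e^{k'x}$. Let $p_\delta$ be the polynomial of degree at most $N$ whose value at $k\in K$ is $A_{k+\delta,k}$ if $k+\delta\in K$, and zero otherwise. Then $L=\sum_\delta e^{\delta x}p_\delta(D)$. As $A$ varies, the $p_\delta$ range independently over the multiples of $\omega_\delta$ of degree at most $N$. Since the exponentials are linearly independent, $L$ has order at most $n$ exactly when every $p_\delta$ has degree at most $n$. This gives (\ref{shock}). The field induced by $A$ vanishes only for scalar $A$, which gives the dimension.

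(c) The term of (\ref{shock}) with a given $\delta\neq0$ is $e^{\delta x}$ times a differential polynomial that does not involve $x$. This polynomial is nonzero if $p_\delta\ne0$, because then $\deg p_\delta\ge e_\delta\ge1$. So only $\delta=0$ occurs when $F$ does not involve $x$. Moreover, $\delta$ occurs $N+1-e_\delta$ times as a difference, so the second hypothesis gives $e_\delta>n$ for all $\delta\neq0$. Finally, $Y_j=-(D-u)^{j-1}(u)$.
$\square$

\medskip
Equations outside the Burgers hierarchy do occur. Let $N\ge4$, and let $K$ consist of two separate progressions of step $1$ with largest elements $a$ and $b$. Then
\[
u_t=D\Bigl(e^x\bigl(u_x-(u+a)(u+b)\bigr)\Bigr)
\]
preserves the $N$-shock family. If $K$ is a single progression, then $\dim\Sym_n=(n+1)^2-1$.

\medskip
\noindent{\it Example 3 ($N$-solitons).}
Fix a set $K$ of distinct positive numbers $k_1,\dots,k_N$. Put $y_i=c_ie^{k_ix}$ and $A_{ij}=(k_i-k_j)^2/(k_i+k_j)^2$. The $N$-soliton profiles of the KdV equation are
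\begin{equation}\label{sol}
\begin{gathered}
P(x,c)=2\,\p_x^2\ln\tau,\\
\tau=\det\Bigl(\delta_{ij}+\frac{2k_iy_i}{k_i+k_j}\Bigr)
=\sum_{T\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in T\\ i<j}}A_{ij}\prod_{i\in T}y_i .
\end{gathered}
\end{equation}
Near any real point $(x_0,c_0)$ with $\tau\ne0$ and $\Delta\ne0$, this family is the general solution of an ODE $Q=0$ of the form (\ref{Q}) and of order $N$.

Let $X_0=u_1$, $X_1=u_3+6uu_1,\ \dots$ be the flows of the KdV hierarchy. Each $X_j$ is a differential polynomial of order $2j+1$ with linear part $u_{2j+1}$. We use the classical fact that (\ref{sol}) solves $u_t=X_j$ when $dc_i/dt=k_i^{2j+1}c_i$; see e.g.\ \cite{Ne}.

\begin{thm}\label{T4}
Let $N\ge n+2$. A smooth equation $u_t=F(x,t,u,\dots,u_n)$ is compatible with this ODE near $(x_0,c_0)$ if and only if, near that point,
\[
F=\sum_{2j+1\le n}a_j(t)X_j .
\]
\end{thm}

\noindent{\em Proof.}
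Sufficiency is the fact just quoted. By Theorem~\ref{T1}, it remains to show that the $X_j$ with $2j+1\le n$ span $\Sym_n$. We may allow complex coefficients, since the $X_j$ are real.

\smallskip
\emph{Step 1: extension to $S=(\mathbb{CP}^1)^N$.}
The function $\tau$ has degree one in each $c_i$. Multiplying it by a nonzero function of $c$ or by $e^{ax}$ does not change $P$. So $P$ is holomorphic on the complement $U$ of the zero divisor of $\tau$ in $\C\times S$.

Take $c\in S$ and let $J=\{i:c_i=\infty\}$. Use the coordinates $c_i'=1/c_i$, $z_i=1/y_i$ for $i\in J$, and $c_i'=c_i$, $z_i=y_i$ otherwise. Dividing $\tau$ by its term with $T=J$ gives a polynomial $1+\sum b_iz_i+O(|z|^2)$ with all $b_i\neq0$. Hence $P$ is a holomorphic function of $z$ near $0$, with linear part $2\sum k_i^2b_iz_i$. At the chosen point $z\to0$ as $x\to-\infty$. So the slice of $U$ is the complement of a discrete set in $\C$, and
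\[
\p P/\p c_i'=2k_i^2b_i\,e^{\pm k_ix}(1+o(1)),\qquad x\to-\infty ,
\]
with the minus sign for $i\in J$. These $N$ functions are linearly independent, so their Wronskian $\Delta(\cdot,c)$ is not identically zero. The family is therefore regular.

By Theorem~\ref{T2}, every symmetry of order at most $n$ comes from an admissible holomorphic field on $S$. All holomorphic fields on $S$ are linear combinations of $\p_i$, $c_i\p_i$ and $c_i^2\p_i$, where $\p_i=\p/\p c_i$.

A translation of $x$ acts by $c_i\mapsto e^{ak_i}c_i$ and preserves admissibility. The $2N$ fields $\p_i$ and $c_i^2\p_i$ have distinct nonzero weights under this action. So the space of admissible fields is spanned by some of them and by fields of the form $\sum\beta_ic_i\p_i$.

\smallskip
\emph{Step 2: the fields $\p_i$ and $c_i^2\p_i$ are not admissible.}
Put $w_i=2k_i^2y_i$. Expanding the logarithm of the determinant in traces gives
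\begin{equation}\label{exp}
P=\sum_iw_i-\sum_{i,j}\frac{w_iw_j}{k_ik_j}+\sum_{i,j,h}b(k_i,k_j,k_h)\,w_iw_jw_h+O(|w|^4),
\end{equation}
where
\[
b(k,l,m)=\frac{2\sigma^2}{3klm\,\Pi},\qquad \sigma=k+l+m,\qquad \Pi=(k+l)(l+m)(m+k).
\]
Here $u_j=\sum_ik_i^jw_i+O(|w|^2)$, so $u,\dots,u_{N-1}$ are coordinates near $w=0$. For an admissible $\zeta$, the function $\zeta(P)$ is therefore holomorphic in $x,u,\dots,u_n$ near the origin.

Now
\[
\p_iP=2k_i^2e^{k_ix}\Bigl(1-\frac2{k_i}\sum_j\frac{w_j}{k_j}+O(|w|^2)\Bigr).
\]
If $\p_i$ were admissible, there would be a polynomial $q$ of degree at most $n$ with $q(k_j)=1/k_j$ for all $j$. But $zq(z)-1$ cannot have $N\ge n+2$ roots.

Dividing $\tau$ by its top term shows that $P(-x,c)=P(x,c^*)$, where $1/c_i^*=c_i\prod_{j\ne i}A_{ij}$. The involution $c\mapsto c^*$ thus preserves admissibility. It exchanges $\p_i$ and $c_i^2\p_i$ up to constant factors, so $c_i^2\p_i$ is not admissible either.

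\smallskip
\emph{Step 3: the fields $\zeta=\sum\beta_ic_i\p_i$.}
Let $\zeta$ be admissible. Then $G=\zeta(P)$ is a function of $w$ alone, and hence a holomorphic function of $u,\dots,u_n$ that vanishes at $0$. We use the standard symbolic representation, in which $u_{i_1}\cdots u_{i_h}$ corresponds to the symmetrization of $\xi_1^{i_1}\cdots\xi_h^{i_h}$. Let $p(k)$, $f_2(k,l)$ and $f_3(k,l,m)$ be the symbols of the linear, quadratic and cubic parts of $G$. Each has degree at most $n$ in each variable.

The linear terms of $G=\zeta(P)$ give $p(k_i)=\beta_i$. After subtracting a combination of the $X_j$ with $2j+1\le n$, we may assume that $p$ is even. We must show that $p=0$.

By (\ref{exp}), the quadratic terms give
\begin{equation}\label{f2}
kl\,f_2(k,l)=p(k+l)-p(k)-p(l)
\end{equation}
on $K^2$. Both sides have degree less than $N$ in each variable, so (\ref{f2}) is an identity. Setting $k=0$ gives $p(0)=0$. This finishes the proof for $n\le1$. From now on let $n\ge2$, so that $N\ge4$.

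The cubic terms give $3klm\,f_3=2\Phi$ on $K^3$, where
\[
\begin{split}
\Phi(k,l,m)={}&\bigl(p(k)+p(l)+p(m)-p(\sigma)\bigr)\frac{\sigma^2}{\Pi}\\
&+mf_2(k+l,m)+kf_2(l+m,k)+lf_2(m+k,l).
\end{split}
\]
Let $\omega(z)=\prod_i(z-k_i)$. For $l,m>0$ define the continuous function
\[
R(l,m)=\sum_{i=1}^N\frac{\Phi(k_i,l,m)}{k_i\,\omega'(k_i)} .
\]
Every polynomial $q$ of degree at most $N-2$ satisfies $\sum_iq(k_i)/\omega'(k_i)=0$. Taking $q=f_3(\cdot,l,m)$ shows that $R=0$ on $K^2$, including the diagonal.

We now compute $R$ for $l\ne m$ from the residues of $\Phi/(k\,\omega(k))$ in the variable $k$. By (\ref{f2}),
\[
\Phi(0,l,m)=-(l+m)f_2(l,m)+(l+m)f_2(l,m)=0,
\]
so there is no pole at $k=0$. Since $\Phi=O(k^{n-1})$, there is no residue at infinity. The only poles outside $K$ are $-l$ and $-m$. As $p$ is even, the residue of $\Phi$ at $k=-l$ is $2p(l)m^2/(m^2-l^2)$, and symmetrically at $k=-m$. The residue theorem gives
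\[
R(l,m)=2l^2m^2\,\frac{\varphi(l)-\varphi(m)}{m^2-l^2},\qquad
\varphi(z)=\frac{p(z)}{z^3\,\omega(-z)} ,
\]
and by continuity $R(l,l)=-l^3\varphi'(l)$.

Hence $\varphi$ takes a single value $C$ on $K$, and $\varphi'=0$ on $K$. The polynomial $p(z)-Cz^3\omega(-z)$ thus has $N$ double roots. Its degree is at most $N+3<2N$, so it is zero. Since $\deg p<N+3$, we get $C=0$ and $p=0$. Therefore $\zeta=0$.
$\square$

\section{Conclusions and discussion}

Theorem~\ref{T3} and Example~5 of \cite{S04} together give the locally analytic evolution equations with $N$-shock type solutions for every pair $(n,N)$. For $N\le n+1$ the parameters of the solution can obey any system of ODEs. For $N\ge n+2$ they obey a projective Riccati system, and the evolution equation itself is linearizable. Theorem~\ref{T4} gives the same threshold for solitons. In both cases the threshold is sharp, because at $n=N-1$ every vector field $\zeta$ defines a compatible equation.

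Theorem~\ref{T1} shows that the arbitrary functions of the parameters disappear below the critical order for every constraint of the form (\ref{Q}), with no assumption of linearity or analyticity. Theorem~\ref{T2} reduces the determination of the remaining equations to linear algebra whenever the constraint is independent of $t$ and its solutions form a regular family over a compact simply connected manifold with known vector fields.

Two questions remain open here. For systems with unequal $n_\alpha$, the orders $\min n_\alpha-1\le n<\max n_\alpha-1$ lie outside both (\ref{sub}) and the explicit formulas of \cite{S04}. Also, for $s=n=1$ the bound $d$ is attained only by ODEs contact equivalent to $u_N=0$ \cite{Ol}. We do not know whether this is still true for $n\ge2$.

\begin{thebibliography}{99}
\bibitem{FL} A.~S. Fokas and Q.~M. Liu, Generalized conditional symmetries and exact solutions of non-integrable equations, {\em Theor. Math. Phys.} {\bf 99} (1994), 571--582.
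\bibitem{Zh} R.~Z. Zhdanov, Conditional Lie--B\"acklund symmetry and reduction of evolution equations, {\em J. Phys. A} {\bf 28} (1995), 3841--3850.
\bibitem{KP} M. Kunzinger and R.~O. Popovych, Generalized conditional symmetries of evolution equations, arXiv:1011.0277.
\bibitem{KMO} N. Kamran, R. Milson and P.~J. Olver, Invariant modules and the reduction of nonlinear partial differential equations to dynamical systems, {\em Adv. Math.} {\bf 156} (2000), 286--319.
\bibitem{S02} A. Sergyeyev, Constructing conditionally integrable evolution systems in (1+1) dimensions: a generalization of invariant modules approach, {\em J. Phys. A} {\bf 35} (2002), 7653--7660.
\bibitem{S04} A. Sergyeyev, On the classification of conditionally integrable evolution systems in (1+1) dimensions, arXiv:nlin/0410029.
\bibitem{Sv} S.~R. Svirshchevskii, Lie--B\"acklund symmetries of linear ODEs and generalized separation of variables in nonlinear equations, {\em Phys. Lett. A} {\bf 199} (1995), 344--348.
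\bibitem{GS} V.~A. Galaktionov and S.~R. Svirshchevskii, {\em Exact Solutions and Invariant Subspaces of Nonlinear Partial Differential Equations in Mechanics and Physics}, Chapman \& Hall/CRC, 2007.
\bibitem{GKM} D. G\'omez-Ullate, N. Kamran and R. Milson, Structure theorems for linear and non-linear differential operators admitting invariant polynomial subspaces, arXiv:nlin/0604070.
\bibitem{Ol} P.~J. Olver, {\em Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.
\bibitem{KT} J.~A. Kessy and D. The, Symmetry gaps for higher order ordinary differential equations, arXiv:2110.03954.
\bibitem{Pi} L. Pirio, Abelian functional equations, planar web geometry and polylogarithms, arXiv:math/0212146.
\bibitem{PP} J.~V. Pereira and L. Pirio, An invitation to web geometry, arXiv:1107.0595.
\bibitem{Kr} B. Kruglikov, Finite-dimensionality in Tanaka theory, arXiv:1002.0803.
\bibitem{Ne} A.~C. Newell, {\em Solitons in Mathematics and Physics}, SIAM, 1985.
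\end{thebibliography}
\end{document}
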